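\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}
\allowdisplaybreaks

\newcommand{\MS}{\ensuremath{\overline{\text{MS}}}}
\newcommand{\lam}{\ensuremath{\lambda_{hhh}}}
\newcommand{\kl}{\ensuremath{\kappa_\lambda}}
\newcommand{\gh}{\hat g}
\newcommand{\eps}{\varepsilon}
\newcommand{\lnb}{\overline{\ln}\,}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\begin{center}
{\large\bf Leading three-loop corrections to the trilinear Higgs coupling\\[.4em]
from heavy inert scalars}\\[1.2em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Heavy scalars can shift the trilinear Higgs coupling \lam{} by several times its
Standard Model value. Model predictions for this effect have so far been limited to two
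loops, supplemented by one class of higher-order diagrams. We derive the complete leading
three-loop correction for a mass-degenerate inert multiplet with a Higgs-portal coupling
and general self-interactions, neglecting gauge and Yukawa couplings. The result is given
in closed form in terms of pole masses and the Fermi constant. It depends on the external
momenta and interpolates between the decoupling and the non-decoupling regime. We also
derive the two- and four-loop terms that are of the same order in the heavy-mass
expansion. The formula covers real singlets, the inert real triplet, and the degenerate
limits of the inert doublet and complex triplet models. In our examples the three-loop
term takes either sign and reaches about half the size of the leading two-loop term.
\end{abstract}

\tableofcontents

\section{Introduction}

The trilinear self-coupling of the Higgs boson at 125~GeV is the first derivative of the
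Higgs potential that is not fixed by existing measurements. It is usually quoted as
\begin{equation}
 \kl\equiv\frac{\lam}{3M_h^2/v}\,,
\end{equation}
and searches for Higgs pair production allow $-0.71<\kl<6.1$ at 95\% confidence level (as
quoted in Ref.~\cite{BNW}). If additional scalars obtain a large part of their mass $M$
from the Higgs vacuum expectation value (VEV), their loops contribute to \lam{} in
proportion to $M^4$~\cite{KKOSY,KOSY}. This effect is large enough for the present limit
to exclude otherwise viable parameter regions~\cite{BBW}. The couplings in those regions
are large, so one needs to know how the perturbative series continues.

The one-loop problem is solved. Bahl, Braathen, Gabelmann and Weiglein automated it for
arbitrary renormalisable models and momenta in \texttt{anyH3}~\cite{anyH3}, which has since
been extended to other trilinear couplings and to pair production~\cite{anyHH}. Leading
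two-loop corrections are known for doublet and singlet extensions of the Standard Model
(SM)~\cite{Senaha,BK1,BK2,BKS}, with recent refinements for the aligned Two-Higgs-Doublet
Model~\cite{DGS,BEV}. Generic two-loop results at zero momentum were obtained in
Ref.~\cite{BBGP}. The work closest to ours is that of Braathen, Naskar and
Weiglein~\cite{BNW}. They capture one class of diagrams beyond two loops by inserting
loop-corrected Higgs self-couplings into loops of the light Higgs boson. They note that
this class need not be the leading one at a given order, and that no explicit calculation
beyond two loops exists. We are not aware of one either.

In this work we carry out such a calculation. For a degenerate inert multiplet we obtain
all scalar three-loop terms in \lam{} that survive for $M_h\ll M$, namely those of order
$M^8/v^7$ and their counterparts containing the inert self-couplings. They are part of an
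expansion that is complete through next-to-next-to-leading order in the regime where the
one-loop correction is as large as the tree-level coupling. Our class of models is narrower
than that of Refs.~\cite{anyH3,BBGP}; the gain is one order in perturbation theory.

The calculation can be done analytically for two reasons. First, a separation of the scales
$M$ and $M_h$ removes the infrared singularities of the three-loop effective potential. We
use the expansion by regions~\cite{BS} for this, following the treatment of Goldstone-boson
singularities in Refs.~\cite{MartinGB,EEK,EK}. Second, the non-logarithmic parts of the
three-loop vacuum integrals drop out of \lam. This cancellation is familiar from
scale-invariant models~\cite{BKS}, and we show that it persists at three loops in the
presence of an explicit mass term. Our starting points are Martin's general three-loop
potential~\cite{Martin3} and two-loop self-energy~\cite{MartinSE}.

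\Cref{sec:result} defines the models and the renormalisation scheme and states the result,
which is derived in \cref{sec:derivation}. \Cref{sec:checks} lists specific models and
cross-checks, \cref{sec:applications} gives examples, and \cref{sec:conclusions} concludes.
The two-loop integrals are evaluated in \cref{app:Z,app:OS}.

\section{The trilinear Higgs coupling at three loops}
\label{sec:result}

We add $N$ real scalars $S_i$ without a VEV to the Higgs doublet $\Phi$,
\begin{equation}
 V=\mu^2|\Phi|^2+\lambda|\Phi|^4+\frac12\big(\mu_S^2+g|\Phi|^2\big)S_iS_i
   +\frac1{24}\lambda_{ijkl}S_iS_jS_kS_l\,.
 \label{eq:V}
\end{equation}
Here $g$ is the portal coupling. Gauge and Yukawa couplings are set to zero. The tensor
$\lambda_{ijkl}$ is only required to be invariant under some group that acts irreducibly on
the $S_i$. The $S_i$ then stay degenerate to all orders, and we can define $\rho$ and
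$\tau$ by
\begin{equation}
 \lambda_{ijkk}=\rho\,\delta_{ij}\,,\qquad \lambda_{iklm}\lambda_{jklm}=\tau\,\delta_{ij}\,.
\end{equation}
By $\lam(s_1,s_2,s_3)$, with $s_i=p_i^2$, we mean the one-particle-irreducible three-point
function of the Higgs component of $\Phi$. It is evaluated at the minimum of the
loop-corrected potential, all three legs are normalised on shell, and its tree-level value
is $3M_h^2/v$. The loop factor is $\kappa=1/(16\pi^2)$, and $\zeta_n$ denotes $\zeta(n)$.

\subsection{Renormalisation}
\label{sec:scheme}

The inputs are the pole masses $M_h$ and $M$ of the Higgs boson and of the $S_i$, and
$v=(\sqrt2G_F)^{-1/2}$. The self-couplings $\rho$ and $\tau$ are \MS{} parameters at the
scale $Q=M$. For the remaining parameter we use
\begin{gather}
 \xi\equiv1-\frac{z\,\mu_S^2(M)}{M^2}\,,\qquad
 z\equiv1-\frac{\kappa\rho}{2}+\kappa^2z_2\,,\nonumber\\
 z_2\equiv\frac{\rho^2}{4}+\frac{35\tau}{48}+g^2\Big(\frac34+4\zeta_2\Big)\,.
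 \label{eq:xi}
\end{gather}
The factor $z$ is the ratio of the squared pole and \MS{} masses for $gv^2\ll M^2$, see
\cref{sec:pole}. It extends by one order the prescription of Refs.~\cite{BK1,BKS} that makes
decoupling manifest. The maximally non-decoupling case $\mu_S^2(M)=0$ corresponds to
$\xi=1$. We abbreviate
\begin{equation}
 \gh=\frac{2\xi M^2}{v^2}\,,\quad
 \Delta=\frac{4\kappa N\xi^3M^4}{v^3}=\kappa N\gh^2\xi v\,,\quad
 r=\frac{M_h^2}{M^2}\,,\quad \bar s=\frac{s_1+s_2+s_3}{M^2}\,.
\end{equation}
The quantity $\Delta$ is the known leading one-loop correction~\cite{KKOSY,KOSY}.

\subsection{Power counting}

We expand in a single parameter,
\begin{equation}
 \eps\sim\kappa g\sim\kappa\lambda_{ijkl}\sim\frac{M_h^2}{M^2}\sim\frac{|s_i|}{M^2}\,,
 \label{eq:counting}
\end{equation}
at fixed $\xi$ and $N$, and we do not count logarithms of $\eps$. Both $3M_h^2/v$ and
$\Delta$ are then of order $\eps M^2/v$, which is the situation $\kl-1=\ord(1)$. An
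$\ell$-loop term with $k$ powers of $r$ or $\bar s$ is of order $\eps^{\ell+k}M^2/v$. The
leading three-loop term is therefore of order $\eps^3$.

\subsection{Result}

Through this order we find
\begin{equation}
 \boxed{\;\lam=\frac{3M_h^2}{v}+\delta^{(1)}_S\lam
 +\Delta\Big[\kappa\,(c_1+c_m)+\kappa^2c_2\Big]+\delta_\text{light}\lam
 +\ord\Big(\eps^{7/2}\frac{M^2}{v}\Big)\;}
 \label{eq:main}
\end{equation}
with the known two-loop coefficient $c_1$ and the new three-loop coefficient $c_2$,
\begin{align}
 c_1={}&\frac32\rho+\gh\Big(6-\frac{N\xi}{4}\Big)\,,\label{eq:c1}\\
 c_2={}&\frac34\rho^2-\frac94\tau
 +\gh\rho\Big[4\pi^2-6+\Big(5-\frac{4\pi^2}{3}-\frac{5N}{8}\Big)\xi\Big]\nonumber\\
 &+\gh^2\Big[d_0(\xi)+Nd_1(\xi)+\frac{5}{96}N^2\xi^2\Big]\,,\label{eq:c2}\\
 d_0(\xi)={}&-19+32\xi-8\xi^2+\frac{4\pi^2}{3}(2-4\xi+\xi^2)\nonumber\\
 &+4\pi^2\xi(3-\xi)\ln2+18\zeta_3(1-\xi)(2-\xi)\,,\\
 d_1(\xi)={}&-12+\Big(\frac{15}{2}-\pi^2\Big)\xi+\Big(\frac{\pi^2}{3}-\frac{39}{8}\Big)\xi^2\,.
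\end{align}
The two-loop mass and momentum corrections are
\begin{align}
 c_m={}&-(3-\xi)\,\gh\Big[2\pi\sqrt r+\Big(1+\frac1{2\xi}\Big)r\ln r\Big]
 +r\Big[\gh\Big(\frac{89}{16}-\frac{33}{4\xi}-\xi+\frac N{64}-\frac{N\xi}{20}\Big)
        -\frac{\rho}{8\xi}\Big]\nonumber\\
 &-\frac{\bar s}{\xi}\Big[\frac{2-\xi}{24}\rho
   +\gh\Big(\frac38-\frac\xi4-\frac{\xi^2}{12}-\frac{N\xi(1-\xi)}{48}\Big)\Big]\,.
 \label{eq:cm}
\end{align}

The other two terms contain standard one-loop functions. For $X=S,h,G$, with $M_S=M$,
$M_G=0$ and $Q=M$, we define
\begin{gather}
 A_X=M_X^2\Big(\ln\frac{M_X^2}{Q^2}-1\Big)\,,\qquad
 B_X(s)=-\int_0^1dt\,\ln\frac{M_X^2-t(1-t)s-i0}{Q^2}\,,\nonumber\\
 C_X=\int_{t_i\ge0}\frac{d^3t\;\delta(1-t_1-t_2-t_3)}{M_X^2-t_2t_3s_1-t_1t_3s_2-t_1t_2s_3-i0}\,.
\end{gather}
The usual one-loop contribution of the $S_i$, which tends to $\Delta$ for large $M$, is
\begin{equation}
 \delta_S^{(1)}\lam=\kappa N\gh^2v\Big\{\gh v^2C_S
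 -\frac12\sum_i\big[B_S(s_i)-B_S(M_h^2)\big]-\frac94M_h^2B_S'(M_h^2)\Big\}\,.
 \label{eq:oneloop}
\end{equation}
Loops of the Higgs boson $h$ and the Goldstone bosons $G$ give
\begin{align}
 \delta_\text{light}\lam={}&\kappa\Big\{\Gamma_\ell
 -\frac3v\Big[\text{Re}\,\Sigma_\ell(M_h^2)-\frac{T_\ell}{v}\Big]
 +\frac32\bar\lambda_3\,\text{Re}\,\Sigma_\ell'(M_h^2)
 +\frac{3M_h^2}{4v^2}\Big(\frac{M_h^2}{v}+\Delta\Big)\Big\}\,,\label{eq:light}\\
 T_\ell={}&\tfrac12\bar\lambda_3A_h\,,\nonumber\\
 \Sigma_\ell(s)={}&\tfrac12\bar\lambda_4A_h-\tfrac12\bar\lambda_3^2B_h(s)
   -\tfrac32\bar\lambda_{hGG}^2B_G(s)\,,\nonumber\\
 \Gamma_\ell={}&\tfrac12\bar\lambda_5A_h+\bar\lambda_3^3C_h+3\bar\lambda_{hGG}^3C_G
 -\tfrac12\sum_i\big[\bar\lambda_3\bar\lambda_4B_h(s_i)
   +3\bar\lambda_{hGG}\bar\lambda_{hhGG}B_G(s_i)\big]\,,\nonumber
\end{align}
with the effective vertices
\begin{gather}
 \bar\lambda_3=\frac{3M_h^2}{v}+\Delta\,,\quad
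 \bar\lambda_4=\frac{3M_h^2}{v^2}+(6-2\xi)\frac\Delta v\,,\quad
 \bar\lambda_5=(15-20\xi+8\xi^2)\frac{\Delta}{v^2}\,,\nonumber\\
 \bar\lambda_{hGG}=\frac{M_h^2}{v}\,,\qquad
 \bar\lambda_{hhGG}=\frac{M_h^2}{v^2}+\frac\Delta v\,.
 \label{eq:vertices}
\end{gather}

The part of \cref{eq:light} proportional to $\Delta^j$ is of $(j+1)$-loop order. Adding the
$j=2$ part to $c_2$ gives the complete three-loop correction for $M_h^2,|s_i|\ll M^2$,
\begin{equation}
 \boxed{\;\delta^{(3)}\lam=\kappa^2\Delta\,\big[c_2+N\gh^2\xi\,\mathcal K\big]\;}
 \label{eq:threeloop}
\end{equation}
where
\begin{equation}
 \mathcal K=\Big(\frac{15}{2}-3\xi\Big)\ln r+\frac{39}{4}-2\sqrt3\,\pi+9M_h^2C_h
 -(3-\xi)\sum_i\big[B_h(s_i)-B_h(0)\big]\,.
\end{equation}
We have used $B_h(M_h^2)=2-\pi/\sqrt3-\ln r$ and $M_h^2B_h'(M_h^2)=2\pi/(3\sqrt3)-1$. At
zero momenta the last two terms of $\mathcal K$ reduce to $9/2$.

\subsection{Interpretation of the result}

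\Cref{eq:threeloop} can be added, without double counting, to a two-loop prediction in the
scheme of \cref{sec:scheme}. It already contains the three-loop part of the diagrams
considered in Ref.~\cite{BNW}. It contains no Goldstone thresholds and is regular at
$s_i=0$. The functions $B_G$ and $C_G$ are singular there, but they enter only at one and
two loops. For $M\to\infty$ at fixed $\gh$, all contributions of the $S_i$ vanish as
$1/M^2$, up to logarithms.

Three restrictions apply. The expansion holds only well below the threshold $s_i=4M^2$.
Terms involving the top Yukawa or gauge couplings are absent; at lower orders they can be
taken from Refs.~\cite{anyH3,BK2,BBGP}. Finally, each further light loop brings a factor
$\kappa\bar\lambda_3^2/M_h^2\simeq0.015\,\kappa_\lambda^2$ or $\kappa\bar\lambda_4$. These
factors are of order $\eps^2$, but they are not small near the experimental upper limit on
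\kl.

\section{Derivation}
\label{sec:derivation}

We work in the \MS{} scheme with a background field $y=|\Phi|^2=\phi^2/2$, and write
$\lnb X=\ln(X/Q^2)$. The field-dependent quantities are
\begin{gather}
 u=gy\,,\quad m^2=\mu_S^2+u\,,\quad x=\frac{u}{m^2}\,,\quad L=\lnb m^2\,,\quad a=g\phi\,,
 \nonumber\\
 m_h^2=\mu^2+6\lambda y\,,\qquad m_G^2=\mu^2+2\lambda y\,.
\end{gather}
The $hSS$ coupling is $a$, with $a^2=2gu$. The $hhSS$ and $GGSS$ couplings are $g$. There is
no $GSS$ coupling.

\subsection{Separation of scales, tadpoles and external legs}
\label{sec:eft}

The hard region of a diagram is its Taylor expansion in the light masses and the external
momenta. The hard regions define a local $O(4)$-invariant action for $\Phi$. Writing the four
real components of $\Phi$ as $\phi\,n_a$ with $n^2=1$, its Euclidean Lagrangian is
\begin{equation}
 \mathcal L=U(\phi)+\tfrac12Z_h(\phi)(\partial\phi)^2
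 +\tfrac12Z_G(\phi)\,\phi^2(\partial n)^2+\ord(\partial^4)\,,
\end{equation}
with $U=V_0+\kappa U_1+\kappa^2U_2+\kappa^3U_3$ and $V_0=\mu^2y+\lambda y^2$. All other
regions are loops of $h$ and $G$ computed from $\mathcal L$.

The minimum and mass conditions force $\mu^2$ and $\lambda v^2$ to be of order $\eps M^2$.
The tree-level Lagrangian is thus of order $\eps M^2v^2$. Relative to it, a hard $\ell$-loop
term with $j$ factors of $\partial^2$, $\mu^2$ or $\lambda$ is of order $\eps^{\ell+j-1}$.
Each light loop costs $\kappa M_h^2/v^2\sim\eps^2$. To reach relative order $\eps^2$ we
therefore need
\begin{itemize}
 \item $U_3$ at $\mu^2=\lambda=0$, and $U_2$ to first order in $\mu^2$ and $\lambda$;
 \item $Z_h$ and $Z_G$ at two loops, and the four-derivative terms at one loop;
 \item one light loop, with canonical propagators and vertices from $V_0+\kappa U_1$;
 \item the relation between $m^2$ and $M^2$ through relative order $\eps^2$.
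\end{itemize}

The one-loop potential is $U_1=Nf(m^2)$ with $f(X)=\frac14X^2(\lnb X-\frac32)$. At leading
order this gives $\phi^3\partial_y^3U=\Delta$, $\phi^5\partial_y^4U=-2\xi\Delta$ and
$\phi^7\partial_y^5U=8\xi^2\Delta$, while $\partial_yU=0$ and $\phi^2\partial_y^2U=M_h^2$.
The chain rule then yields \cref{eq:vertices}, where $\bar\lambda_n=\partial_\phi^nU$,
$\bar\lambda_{hGG}=\partial_\phi\partial_yU$ and
$\bar\lambda_{hhGG}=\partial^2_\phi\partial_yU$. The functions $T_\ell$, $\Sigma_\ell$ and
$\Gamma_\ell$ are the one-loop one-, two- and three-point functions built from these
vertices.

Leaving the four-derivative terms aside for the moment, the tadpole condition and the Higgs
two- and three-point functions read
\begin{gather}
 U'+\kappa T_\ell=0\,,\qquad \Gamma_2(s)=U''-Z_hs+\kappa\Sigma_\ell(s)\,,\nonumber\\
 \Gamma_3=U'''-\tfrac12Z_h'\sum_is_i+\kappa\Gamma_\ell\,.
\end{gather}
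The on-shell conditions are $\text{Re}\,\Gamma_2(M_h^2)=0$ and
$\lam=[-\text{Re}\,\Gamma_2'(M_h^2)]^{-3/2}\,\Gamma_3$. We eliminate $U'$ and $U''$ with the
identity
\begin{equation}
 U'''=\frac3\phi\Big(U''-\frac{U'}{\phi}\Big)+\phi^3\partial_y^3U\,.
\end{equation}

In the gaugeless limit $v$ is the Goldstone decay constant. By the $O(4)$ Ward identity,
$v^2/\phi^2$ is the coefficient of the full Goldstone kinetic term. The light $hG$ bubble adds
$\kappa\bar\lambda_{hGG}^2/(2M_h^2)$ to it, so that
$v^2=\phi^2[Z_G+\kappa M_h^2/(2v^2)]$. Inserting this light-loop shift of $\phi$ into the
leading terms $3M_h^2/\phi+4\kappa N\xi^3M^4/\phi^3$ gives the last term of \cref{eq:light}.
Altogether,
\begin{equation}
 \lam=\frac{3M_h^2}{v}\sqrt{\frac{Z_G}{Z_h}}
 -\frac{u\,\partial_uZ_h}{vZ_h^{3/2}}\sum_is_i
 +\frac{\phi^3\partial_y^3U}{Z_h^{3/2}}+\delta_\text{light}\lam
 +(\partial^4\text{ terms})\,,
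 \label{eq:master}
\end{equation}
where from now on $\phi=v/\sqrt{Z_G}$.

\subsection{The potential}
\label{sec:potential}

We use the renormalised vacuum integrals $A(X)=X(\lnb X-1)$, $I$, $E$, $G$ and $H$ of
Refs.~\cite{Martin3,MR}. For $\delta\ll m^2$, Eqs.~(2.26), (2.30) and (2.34) of
Ref.~\cite{Martin3} give
\begin{gather}
 I(\delta,m^2,m^2)=-m^2(L^2-4L+5)+\delta\,R-L\,A(\delta)+\dots\,,\qquad
 R\equiv\tfrac32+L+\tfrac12L^2\,,\nonumber\\
 \partial_XI(X,0,m^2)\big|_{X=m^2}=-\tfrac12(L-1)^2\,.
 \label{eq:Iexp}
\end{gather}
The two-loop diagrams containing the $S_i$ sum to
\begin{equation}
 -\frac N4a^2I(m_h^2,m^2,m^2)+\frac{N\rho}{8}A(m^2)^2
 +\frac{Ng}{4}A(m^2)\big[A(m_h^2)+3A(m_G^2)\big]\,.
\end{equation}
To obtain $U$ from the full effective potential we must subtract the light loop
\begin{gather}
 \kappa\big[f(m_h^2+\kappa\Pi_h)+3f(m_G^2+\kappa\Pi_G)\big]\,,\nonumber\\
 \Pi_G=\frac{U_1'}{\phi}=\frac{Ng}{2}A(m^2)\,,\qquad \Pi_h=U_1''=\Pi_G+\frac N2a^2L\,.
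 \label{eq:soft}
\end{gather}
At order $\kappa^2$ this removes exactly the terms with $A(m_h^2)$ and $A(m_G^2)$, leaving
\begin{equation}
 \frac{U_2}{N}=\frac14a^2m^2(L^2-4L+5)+\frac\rho8m^4(L-1)^2-\frac14a^2m_h^2R\,.
 \label{eq:U2}
\end{equation}

The scalar three-loop potential is given in Eqs.~(3.3)--(3.9) of Ref.~\cite{Martin3}. With
indices running over all scalars and also denoting their squared masses, it is
\begin{align}
 &-\tfrac1{24}\lambda^{jkm}\lambda^{kln}\lambda^{jlp}\lambda^{mnp}H(j,k,l,m,n,p)
 -\tfrac1{16}\lambda^{jlm}\lambda^{klm}\lambda^{jnp}\lambda^{knp}K(j,k,l,m,n,p)\nonumber\\
 &+\tfrac18\lambda^{jknn}\lambda^{jlm}\lambda^{klm}A(n)\bar I(j,k,l,m)
 +\tfrac18\lambda^{jkl}\lambda^{jmn}\lambda^{klmn}G(j,k,l,m,n)\nonumber\\
 &-\tfrac1{16}\lambda^{jkll}\lambda^{jkmm}A(l)A(m)\bar A(j,k)
 -\tfrac1{48}\lambda^{jklm}\lambda^{jklm}E(j,k,l,m)\,.
 \label{eq:V3}
\end{align}
For $j=k$, the only case we need, $\bar A$, $\bar I$ and $K$ are minus the derivatives of
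$A$, $I$ and $G$ with respect to their first argument. The terms that survive for
$\mu^2,\lambda\to0$ are listed in the left column of \cref{tab:U3}. The three starred terms
are infrared singular. By \cref{eq:Iexp} and Eq.~(2.39) of Ref.~\cite{Martin3}, their
singular parts add up to
\begin{equation}
 \tfrac14\big(\Pi_h^2\,\lnb m_h^2+3\Pi_G^2\,\lnb m_G^2\big)\,.
\end{equation}
This is the order-$\kappa^3$ term of \cref{eq:soft}, so $U_3$ is infrared finite.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\toprule
Term of \cref{eq:V3}, divided by $N$ & Contribution to $U_3/N$\\
\midrule
$-\frac18a^4H$ (two opposite lines massless) & $\frac34\zeta_3a^4L$\\
$-\frac14a^4K(m^2,m^2,0,m^2,0,m^2)$ & $a^4\big(\frac1{12}L^3-\frac14L^2\big)$\\
$-\frac N{16}a^4K(m_h^2,m_h^2,m^2,m^2,m^2,m^2)\ ^*$ &
  $-Na^4\big(\frac1{24}L^3+\frac1{16}L^2+\frac14L\big)$\\
$\frac14\rho a^2A(m^2)\bar I(m^2,m^2,0,m^2)$ & $\frac18\rho a^2m^2(L^3-3L^2+3L)$\\
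$\frac N8ga^2A(m^2)\bar I(m_h^2,m_h^2,m^2,m^2)\ ^*$ & $-\frac N{16}ga^2m^2(L^3+L^2+L)$\\
$\frac18\rho a^2G(0,m^2,m^2,m^2,m^2)$ &
  $\rho a^2m^2\big(\frac1{12}L^3-\frac34L^2+\frac{11}{4}L\big)$\\
$\frac12ga^2G(m^2,0,m^2,0,m^2)$ & $ga^2m^2\big(\frac13L^3-\frac52L^2+\frac{15}{2}L\big)$\\
$-\frac1{16}\rho^2A(m^2)^2\bar A(m^2,m^2)$ & $\frac1{16}\rho^2m^4(L^3-2L^2+L)$\\
$-\frac N{16}g^2A(m^2)^2\big[\bar A(m_h^2,m_h^2)+3\bar A(m_G^2,m_G^2)\big]\ ^*$ & $0$\\
$-\frac1{48}\tau E(m^2,m^2,m^2,m^2)$ &
  $\tau m^4\big(\frac1{24}L^3-\frac{11}{48}L^2+\frac{35}{96}L\big)$\\
$-\frac12g^2E(0,0,m^2,m^2)$ & $g^2m^4\big(\frac16L^3-\frac34L^2+\frac38L\big)$\\
\bottomrule
\end{tabular}
\caption{The three-loop potential after subtraction of \cref{eq:soft}. Terms independent of
$L$ do not contribute to \lam{} and are omitted.}
\label{tab:U3}
\end{table}

Every term of $U_3$ is $a^4$, $a^2m^2$ or $m^4$ times a polynomial in $L$. These prefactors
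are quadratic in $y$ for any $\mu_S^2$. Hence the constant terms of the polynomials are
annihilated by $\partial_y^3$ in \cref{eq:master}. The other terms follow from the scale
dependence of the integrals, Eqs.~(4.17), (4.20) and (4.21) of Ref.~\cite{MR}:
\begin{align}
 Q^2\partial_{Q^2}H&=6\zeta_3\,,\nonumber\\
 Q^2\partial_{Q^2}G(X_0,\dots,X_4)&=I(X_0,X_1,X_2)+I(X_0,X_3,X_4)+X_0
   +\sum_{i=1}^4\big[A(X_i)-2X_i\big]\,,\nonumber\\
 Q^2\partial_{Q^2}E(X_1,\dots,X_4)&=\sum_{i<j}\big[A(X_i)-X_i\big]\big[A(X_j)-X_j\big]
   +\sum_i\Big[\frac12X_iA(X_i)-\frac98X_i^2\Big]\,.
\end{align}
On single-scale integrals $Q^2\partial_{Q^2}=-\partial_L$, and one integration gives the
right column of \cref{tab:U3}. In the third row we write
$K=K_\text{hard}(L)-L^2\,\lnb m_h^2$, which leads to $K_\text{hard}'=2R+1+L^2$.

Next we use $\partial_y=g\,\partial_u$. For a polynomial $P(L)$,
\begin{align}
 m^2\partial_u^3\,[m^4P]&=2P'+3P''+P'''\,,\nonumber\\
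 m^2\partial_u^3\,[um^2P]&=3P'+3P''+x(P'''-P')\,,\nonumber\\
 m^2\partial_u^3\,[u^2P]&=6P'+6x(P''-P')+x^2(P'''-3P''+2P')\,.
\end{align}
After differentiating we set $Q=M$, so that $L=\ord(\eps)$. The result is
\begin{equation}
 \phi^3\partial_y^3U=\frac{4\kappa Nu^3}{\phi^3m^2}
 \Big[1+\kappa\,(f_1+f_LL+f_r)+\kappa^2f_2\Big]\,,
 \label{eq:Uyyy}
\end{equation}
with
\begin{align}
 f_1={}&\frac\rho2+g(4x-6)\,,\qquad f_L=\rho+g(6-2x)\,,\qquad f_r=gr\Big(x-\frac9x\Big)\,,
 \nonumber\\
 f_2={}&-\frac{\rho^2}{2}-\frac{19\tau}{24}+\frac{21-15x}{2}g\rho
 -\frac{Ng^2}{4}(57-21x+12x^2)\nonumber\\
 &+g^2\Big[\frac{49}{2}-46x+16x^2+12\zeta_3(3-3x+x^2)\Big]\,.
\end{align}
The last term of \cref{eq:U2} needs a comment. It adds
$\kappa g\,[xm_h^2-9(m_h^2-m_G^2)/x]/m^2$ to the bracket in \cref{eq:Uyyy}. At leading order
$m_G^2+\kappa\Pi_G=0$ and $m_h^2+\kappa\Pi_h=M_h^2$. For $L=0$ this means
$m_h^2-m_G^2=M_h^2$ and $m_h^2=M_h^2+\kappa Ngm^2/2$. The term therefore produces $f_r$, and
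also a three-loop piece $Ng^2x/2$ that is included in $f_2$.

\subsection{The kinetic terms}

The slopes of the Higgs and Goldstone self-energies at zero momentum are computed in
\cref{app:Z}. They give
\begin{align}
 Z_G&=1-\kappa^2\frac{Ng^2}{16}(1+4L)\,,\nonumber\\
 Z_h&=Z_G+\kappa\frac{Ngx}{6}
 +\kappa^2\frac{Ngx}{12}\Big[\rho(1+L)+4g(2L-1)+gx(7-4L)\Big]\,.
 \label{eq:Z}
\end{align}
With $u\,\partial_ux=x(1-x)$ and $u\,\partial_uL=x$ we obtain, at $L=0$,
\begin{equation}
 u\,\partial_uZ_h=\kappa\frac{Ngx(1-x)}{6}
 +\kappa^2\frac{Ngx}{12}\Big[\rho-g(7-26x+18x^2)\Big]\,.
 \label{eq:dZ}
\end{equation}

\subsection{The pole mass of the inert scalars}
\label{sec:pole}

In the self-energy of the $S_i$ we give the light propagators their physical masses $M_h$ and
zero. To compensate, we subtract $\Pi_h$ and $\Pi_G$ from the $S$-loop insertions on light
lines. The one-loop self-energy is $\frac\rho2A(m^2)+\frac g2A(M_h^2)-a^2B_{hS}$, and the
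on-shell $hS$ bubble has the expansion
\begin{equation}
 B_{hS}=2-L-\pi\sqrt r+r\big(1-\tfrac12\ln r\big)+\ord(r^{3/2})\,.
\end{equation}
It follows that
\begin{gather}
 M^2=m^2+\kappa(\delta_1+\delta_r)+\kappa^2\delta_2\,,\qquad
 \delta_1=\frac\rho2m^2(L-1)+a^2(L-2)\,,\nonumber\\
 \delta_r=gu\Big[2\pi\sqrt r+r(\ln r-2)+\frac{r}{2x}(\ln r-1)\Big]\,,
 \label{eq:pole}
\end{gather}
where $\delta_r$ is written for $Q=M$.

The two-loop term $\delta_2$ is the sum of the entries of \cref{tab:pole}. They exhaust the
scalar topologies of Ref.~\cite{MartinSE} and are evaluated at $M_h=0$ in \cref{app:OS}. After
the subtractions these integrals converge at least linearly in the infrared. Setting $M_h=0$
in them therefore changes $M^2$ by a relative amount of order $\eps^2\sqrt r$. Two-loop
diagrams with light self-couplings are smaller still. This is the origin of the error term in
\cref{eq:main}.

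\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\toprule
Diagram & Contribution to $\delta_2$\\
\midrule
tadpole, insertion on the $S$ line & $\frac14\rho^2m^2L(L-1)+\frac14\rho a^2(L-1)^2$\\
tadpole, insertion on the $h$ line & $-\frac14Nga^2R$\\
bubble, insertion on the $S$ line & $(a^2\delta_1+2\zeta_2a^4)/m^2$\\
bubble, insertion on the $h$ line & $\frac12N(\zeta_2-1)a^4/m^2$\\
chain of two $hS$ bubbles & $ga^2(L-2)^2$\\
$SSS$ sunrise & $\frac16\tau m^2\big(\frac{35}{8}-\frac{11}{2}L+\frac32L^2\big)$\\
$Shh$ and $SGG$ sunrises & $2g^2m^2\big(\frac38+2\zeta_2-\frac32L+\frac12L^2\big)$\\
bubble, $SS$ loop at one vertex & $\rho a^2\big(\frac{11}{2}-4\zeta_2-3L+\frac12L^2\big)$\\
bubble, $hS$ loop at one vertex & $2ga^2\big(\frac{11}{2}-2\zeta_2-3L+\frac12L^2\big)$\\
two crossed $h$ lines & $-\II\,a^4/m^2$\\
\bottomrule
\end{tabular}
\caption{Two-loop contributions to the squared pole mass of the $S_i$, with
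$\II=\pi^2\ln2-\frac32\zeta_3$. The third row includes the iteration of the one-loop pole
condition.}
\label{tab:pole}
\end{table}

At $Q=M$ we have $L=\kappa(\rho/2+4gx)+\dots$. Inserting this into \cref{eq:pole} gives
\begin{equation}
 M^2=z\,\mu_S^2+Wu+\kappa\delta_r\,,\qquad W=z-4\kappa g+\kappa^2\omega\,,
 \label{eq:W}
\end{equation}
where $z$ is the factor of \cref{eq:xi} and
\begin{equation}
 \omega=g\rho\Big(\frac{27}{2}-8\zeta_2\Big)
 +g^2\Big[30-8\zeta_2-\frac{3N}{4}+x\big(8\zeta_2-4\II+2N(\zeta_2-1)\big)\Big]\,.
\end{equation}

\subsection{Conversion to the input parameters}

We first omit $\delta_r$ and $f_r$. \Cref{eq:xi,eq:W} then give $u=\xi M^2/W$ and
$M^2/m^2=z+x(W-z)$. To first order,
\begin{equation}
 g=\frac{2u}{\phi^2}=\gh\Big[1+\kappa\Big(\frac\rho2+4\gh\Big)\Big]\,,\qquad
 x=\xi\big[1+4\kappa\gh(1-\xi)\big]\,.
 \label{eq:conv}
\end{equation}
The third term of \cref{eq:master} becomes
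\begin{equation}
 \Delta\,\frac{z+x(W-z)}{W^3}\Big(\frac{Z_G}{Z_h}\Big)^{3/2}
 \big[1+\kappa(f_1+f_LL)+\kappa^2f_2\big]\equiv\Delta\,e^{\kappa t_1+\kappa^2t_2}\,.
\end{equation}
Taking the logarithm, we find $t_1=\frac32\rho+6g-\frac14Ngx$ and
\begin{align}
 t_2={}&f_2-2z_2-(3-x)\omega+\frac32\Big(\frac\rho2+4g\Big)^2
 -\frac12\Big(\frac\rho2+4gx\Big)^2+\Big(\frac\rho2+4gx\Big)f_L\nonumber\\
 &-\frac12f_1^2-\frac{Ngx}{8}(\rho-4g+7gx)+\frac{N^2g^2x^2}{48}\nonumber\\
 ={}&-\frac38\rho^2-\frac94\tau+g\rho\Big[24\zeta_2-18+\Big(5-8\zeta_2-\frac N8\Big)x\Big]
 +g^2\big[d_0(x)-42\big]\nonumber\\
 &+Ng^2\Big[-12+(11-6\zeta_2)x+\Big(2\zeta_2-\frac{47}{8}\Big)x^2\Big]
 +\frac{N^2g^2x^2}{48}\,.
\end{align}
Substituting \cref{eq:conv} gives $t_1=c_1+\kappa\,\delta t_1$, with
\begin{equation}
 \delta t_1=\gh\rho\Big(3-\frac{N\xi}{8}\Big)+\gh^2\big(24-2N\xi+N\xi^2\big)\,.
\end{equation}
The coefficient of $\kappa^2\Delta$ is $t_2+\delta t_1+\frac12c_1^2$, evaluated at $g=\gh$ and
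$x=\xi$. This is \cref{eq:c2}.

It remains to collect the terms with powers of $r$ and $\bar s$. Those of one-loop order,
including the four-derivative terms, form the expansion of \cref{eq:oneloop}, which we keep
unexpanded. At two loops there are five contributions, which we give in units of
$\kappa\Delta$.
\begin{enumerate}
 \item \Cref{eq:Uyyy} contributes $f_r=\gh r(\xi-9/\xi)$.
 \item At fixed $M$ and $\xi$, \cref{eq:W} shifts both $u$ and $m^2$ by $-\kappa\delta_r$. The
   factor $u^3/m^2$ then gives $-(3-\xi)\,\delta_r/u$.
 \item The first term of \cref{eq:master}, with \cref{eq:Z,eq:conv}, gives
   \[
    \frac r\xi\Big[-\frac\rho8+\gh\Big(-\frac34+\frac\xi{16}+\frac{N\xi}{64}\Big)\Big]\,.
   \]
 \item The second term of \cref{eq:master}, with \cref{eq:dZ,eq:conv}, gives the second line of
   \cref{eq:cm}.
 \item The term $s^2/(60M^4)$ of $B_S(s)$ adds $\kappa N\gh\xi r/30$ to $-\Gamma_2'(M_h^2)$.
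   Through the external legs this gives $-N\gh\xi r/20$.
\end{enumerate}
Their sum is $c_m$, which completes the derivation of \cref{eq:main}.

\section{Models and cross-checks}
\label{sec:checks}

\Cref{tab:models} lists the parameters for four common extensions of the SM. The doublet and
complex-triplet models admit further portal couplings, which split the masses. We set them to
zero. In the gaugeless limit this choice is protected by the $O(4)$ symmetry acting on $\Phi$
alone.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lclll}
\toprule
Model & $N$ & Self-interaction & $\rho$ & $\tau$\\
\midrule
$O(N)$ singlets & $N$ & $\frac12\lambda_S(S_iS_i)^2$ & $4(N+2)\lambda_S$ & $48(N+2)\lambda_S^2$\\
real triplet & 3 & $\frac12\lambda_T(T^aT^a)^2$ & $20\lambda_T$ & $240\lambda_T^2$\\
inert doublet & 4 & $\lambda_2|\Phi_2|^4$ & $12\lambda_2$ & $72\lambda_2^2$\\
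complex triplet & 6 & $\lambda_2(\text{Tr}X^\dagger X)^2$ & $16\lambda_2+12\lambda_3$ &
  $96\lambda_2^2+144\lambda_2\lambda_3+84\lambda_3^2$\\
 & & $\quad+\lambda_3\text{Tr}[(X^\dagger X)^2]$ & & \\
\bottomrule
\end{tabular}
\caption{Models described by \cref{eq:V}.}
\label{tab:models}
\end{table}

\subsection{Renormalisation-group invariance}

Let $\DD$ be the total derivative with respect to $\ln Q$, including the running of the
fields. The three-loop $\beta$ function of a general scalar potential~\cite{JO,OS} is
\begin{align}
 \DD V={}&\frac\kappa2V_{ij}V_{ij}-\frac{\kappa^2}{2}V_{ij}V_{ikl}V_{jkl}
 +\kappa^3\Big[\frac14V_{ij}V_{kl}V_{ikmn}V_{jlmn}-\frac3{16}V_{in}V_{jn}V_{iklm}V_{jklm}
 \nonumber\\
 &+2V_{ij}V_{ikl}V_{lmn}V_{jkmn}-\frac14V_{ij}V_{ikl}V_{jmn}V_{klmn}\nonumber\\
 &-\frac18V_{ikl}V_{jkl}V_{imn}V_{jmn}+\frac{\zeta_3}{2}V_{ijk}V_{ilm}V_{jln}V_{kmn}\Big]\,,
\end{align}
where subscripts denote derivatives with respect to all scalar fields. For \cref{eq:V}, with
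the vacuum energy included in $V_0$, it gives to the order needed
\begin{align}
 \DD V_0={}&\tfrac12\kappa(Nm^4+m_h^4+3m_G^4)-\kappa^2Na^2\big(m^2+\tfrac12m_h^2\big)\nonumber\\
 &+\kappa^3N\big[\tfrac1{16}(\tau-20g^2)m^4+(3g+2\rho)a^2m^2
   +\tfrac18(12\zeta_3-4-N)a^4\big]\,,\nonumber\\
 \DD m^2={}&\kappa\big[\rho m^2+2a^2+g(m_h^2+3m_G^2)\big]
 -\kappa^2\big[a^2\big(4g+\tfrac N2g+3\rho\big)+m^2\big(\tfrac56\tau+2g^2\big)\big]\,,\nonumber\\
 \DD a^2={}&\kappa a^2(2\rho+8g)\,,\qquad
 \DD\rho=\kappa\big[\rho^2+2\tau+4(N+2)g^2\big]\,,\nonumber\\
 \DD m_h^2={}&\kappa N(a^2+gm^2)\,,\qquad \DD\phi=-\tfrac14\kappa^2Ng^2\phi\,.
\end{align}
The sum of $U$ and \cref{eq:soft} must be scale independent, which requires
\begin{equation}
 \DD U=\tfrac12\kappa\big[(m_h^2+\kappa\Pi_h)^2+3(m_G^2+\kappa\Pi_G)^2\big]\,.
\end{equation}
At order $\kappa^3$ this equation determines $\partial_LU_3$ without any three-loop vacuum
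integral:
\begin{align}
 \frac2N\partial_LU_3={}&m^4\Big[\frac{\rho^2}{8}(3L^2-4L+1)+\frac{\tau}{48}(12L^2-44L+35)
   +g^2\Big(L^2-3L+\frac34\Big)\Big]\nonumber\\
 &+a^2m^2\Big[\frac\rho4(5L^2-18L+25)+g(2L^2-10L+15)-\frac{Ng}{8}(3L^2+2L+1)\Big]\nonumber\\
 &+a^4\Big[\frac12L^2-L+\frac32\zeta_3-\frac N4(L^2+L+2)\Big]\,.
\end{align}
This agrees with \cref{tab:U3} for each of the eight coupling structures. The part of $U_3$
that enters \lam{} has thus been obtained in two independent ways.

Similarly, \cref{eq:Z} satisfies $\DD(Z_h\phi^2)=\DD(Z_G\phi^2)=0$, and \cref{tab:pole} leads
to $\DD M^2=0$, through order $\kappa^2$. These two checks test the logarithmic terms. They do
not test the constants in the two-loop integrals, which are derived or quoted in the
appendices.

\subsection{An all-order check}

The terms of $c_1$ and $c_2$ that contain only $\rho$ come from iterated tadpoles. These are
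summed by $M^2=m^2+\frac12\kappa\rho A(M^2)$, and their contribution to
$\partial U/\partial m^2$ is $\frac12\kappa NA(M^2)$. At $Q=M$ this gives
$z=(1+\kappa\rho/2)^{-1}$ and $\partial^3U/\partial(m^2)^3=\kappa N/(2M^2)$. With
$u=\xi M^2/z$, the contribution to \lam{} is
\begin{equation}
 \Delta\Big(1+\frac{\kappa\rho}{2}\Big)^3
 =\Delta\Big(1+\frac32\kappa\rho+\frac34\kappa^2\rho^2+\dots\Big)\,,
\end{equation}
in agreement with \cref{eq:c1,eq:c2}.

\subsection{Comparison with the literature}

The terms $f_1+f_LL$ of \cref{eq:Uyyy} reproduce the \MS{} two-loop result for the $O(N)$ model
in Ref.~\cite{BKS}, in whose conventions $\rho=2(N+2)\lambda_S$. The leading on-shell two-loop
term is
\begin{equation}
 \kappa\Delta c_1=\kappa^2\Big[\frac{48N\xi^4M^6}{v^5}+\frac{6N\rho\,\xi^3M^4}{v^3}
 -\frac{2N^2\xi^5M^6}{v^5}\Big]\,.
\end{equation}
Its three pieces agree with the corresponding $hSS$ sunrise, self-coupling and external-leg
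terms found for the inert doublet in Ref.~\cite{BK1}.\footnote{For four degenerate states the
external-leg coefficient is $-32$. The expression for the Two-Higgs-Doublet Model in Eq.~(17)
of the arXiv version of Ref.~\cite{BK1} has $-48$ in this place, whereas the structure of its
Eq.~(18) implies $-32$. We have not traced this difference.}

Finally, we can restrict \cref{eq:light} to the setting of Ref.~\cite{BNW}. To do so we set all
momenta to zero, also in $\Sigma_\ell$, and drop $\bar\lambda_5$, the Goldstone bosons and the
last two terms. With $\bar\lambda_3=3\bar\kappa_\lambda M_h^2/v$ and
$\bar\lambda_4=3\bar\kappa_4M_h^2/v^2$, the shift of \kl{} becomes
\begin{equation}
 \frac{3M_h^2}{32\pi^2v^2}\Big[3\bar\kappa_\lambda^3-\bar\kappa_\lambda+\bar\kappa_4
 +(\bar\kappa_4-\bar\kappa_\lambda)(3\bar\kappa_\lambda-1)\ln\frac{M_h^2}{Q^2}\Big]\,,
\end{equation}
which is Eq.~(19) of that reference.

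\section{Example applications}
\label{sec:applications}

Consider $\xi=1$, $\rho=\tau=0$ and vanishing momenta. With $\alpha=M^2/(8\pi^2v^2)$, the
leading terms of the first three loop orders are
\begin{align}
 \frac{NM^4}{4\pi^2v^3}\bigg\{1+\alpha\Big(6-\frac N4\Big)
 +\alpha^2\Big[&\,5-\frac{4\pi^2}{3}+8\pi^2\ln2+\frac{5N^2}{96}\nonumber\\
 &+N\Big(\frac{39}{8}-\frac{2\pi^2}{3}-2\sqrt3\,\pi-9\ln\frac{M}{M_h}\Big)\Big]\bigg\}\,.
\end{align}
The coefficient of $\alpha^2$ is approximately $46.57-N\,[12.59+9\ln(M/M_h)]+0.05N^2$.
\Cref{tab:numbers} shows the values of our closed formulae for $M_h=125.1$~GeV and
$v=246.22$~GeV.

\begin{table}[ht]
\centering
\begin{tabular}{lcrrrrr}
\toprule
 & & & & \multicolumn{3}{c}{three loops}\\
\cmidrule(l){5-7}
Model & $M$ [GeV] & one loop & two loops & $c_2$ & $\mathcal K$ & sum\\
\midrule
singlet & 500 & 0.556 & 0.167 & $0.047$ & $-0.014$ & $0.033$\\
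singlet & 600 & 1.153 & 0.499 & $0.200$ & $-0.070$ & $0.130$\\
real triplet & 400 & 0.683 & 0.120 & $-0.001$ & $-0.016$ & $-0.017$\\
real triplet & 500 & 1.669 & 0.458 & $-0.004$ & $-0.124$ & $-0.128$\\
doublet & 400 & 0.911 & 0.152 & $-0.017$ & $-0.029$ & $-0.046$\\
doublet & 500 & 2.225 & 0.581 & $-0.100$ & $-0.221$ & $-0.321$\\
doublet, $\lambda_2=2$ & 500 & 2.225 & 1.088 & $0.284$ & $-0.221$ & $0.063$\\
\bottomrule
\end{tabular}
\caption{Contributions to \kl{} from $\Delta$, $\kappa\Delta c_1$ and \cref{eq:threeloop}, for
$\xi=1$ and zero momenta. The inert self-couplings vanish at $Q=M$ except in the last row.}
\label{tab:numbers}
\end{table}

In these examples the three-loop term stays below 15\% of the one-loop term, but it can be a
large fraction of the two-loop term. For a doublet at 500~GeV without self-coupling it cancels
55\% of it. For a single singlet it has the same sign as the two-loop term.

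The light-loop part $\mathcal K$ is the class of diagrams studied in Ref.~\cite{BNW}. On its own
it does not determine even the sign of the three-loop correction. For the singlet, the $c_2$
term is about three times larger and of opposite sign. The division into the two parts depends
on the matching scale, here $Q=M$, while their sum does not.

The table compares leading terms and is not a full prediction for \kl. The other terms of
\cref{eq:main} are of similar size, as the power counting suggests. For the doublet at 500~GeV,
the $\sqrt r$ term of $c_m$ contributes $-0.37$ to \kl, and the four-loop term proportional to
$\Delta^3$ contributes $+0.06$. The three-loop correction should therefore be combined with a
two-loop result that retains $M_h$, as is done in \cref{eq:main}.

\section{Conclusions}
\label{sec:conclusions}

We have extended the prediction for the trilinear Higgs coupling to the leading three-loop order
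for a degenerate inert scalar multiplet. The three-loop term is given in \cref{eq:threeloop}, and
\cref{eq:main} contains all scalar contributions of the same order in the heavy-mass expansion.
The model enters only through the mass, the multiplicity, the non-decoupling parameter $\xi$ and
two invariants of the self-interaction. The result can thus be added directly to existing one-
and two-loop predictions.

For the examples considered, the large one-loop effect survives at three loops. However, the
three-loop term can reach half of the leading two-loop term, and its sign depends on the size of
the multiplet and on its self-coupling.

We have not treated mass splittings, scalar mixing, or three-loop terms with top Yukawa or gauge
couplings. With several heavy masses the non-logarithmic parts of the three-loop integrals depend
on the Higgs field through mass ratios, and in general they no longer drop out.

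\appendix

\section{Two-loop kinetic terms}
\label{app:Z}

We use Euclidean momenta, set $m=1$, and write $\int_q=\int d^4q/\pi^2$ and $D_q=q^2+1$.
Divergent integrals are understood with their \MS{} counterterms. The one-loop subdiagrams with a
massless Higgs boson are
\begin{align}
 B_{hS}(q^2)&=2-L-\frac{D_q\ln D_q}{q^2}
   =2-L-D_q\int_1^\infty\frac{d\sigma}{\sigma(\sigma+q^2)}\,,\nonumber\\
 B_{SS}(q^2)&=-L-q^2\int_4^\infty\frac{\beta\,d\sigma}{\sigma(\sigma+q^2)}
   =-L-\frac{q^2}{6}+\dots\,,\qquad \beta=\sqrt{1-4/\sigma}\,.
 \label{eq:bubbles}
\end{align}
The momentum-dependent part of the hard Higgs self-energy, divided by $N$, is
\begin{equation}
 -\kappa\frac{a^2}{2}B_{SS}+\kappa^2\Big[\frac{\rho a^2}{4}
 \big(B_{SS}^2-A\,\partial_{m^2}B_{SS}\big)-\frac{g^2}{2}\mathsf S
 +2ga^2\,\mathsf U_1-a^4\,\mathsf U_2-\frac{a^4}{2}\mathsf M\Big]\,,
 \label{eq:Pih}
\end{equation}
where $B_{SS}=B_{SS}(p^2)$, $A=A(m^2)$ and
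\begin{equation}
 \mathsf S=\int_q\frac{B_{SS}(q^2)}{(q+p)^2}\,,\quad
 \mathsf U_j=\int_q\frac{B_{hS}(q^2)}{D_q^{\,j}D_{q+p}}\,,\quad
 \mathsf M=\int_q\int_l\frac{1}{D_qD_{q+p}D_lD_{l+p}(q-l)^2}\,.
\end{equation}
For the Goldstone bosons only the $\mathsf S$ term is present. A prime denotes
$\partial/\partial p^2$ at $p=0$. The bracket multiplying $\rho a^2/4$ has slope $(1+L)/6$.

The angular average of $1/D_{q+p}$ is $1/D_q-p^2/D_q^3+\dots$. Therefore
\begin{equation}
 \mathsf U_j'=-\int_q\frac{B_{hS}}{D_q^{\,j+3}}=\frac{L-2}{(j+1)(j+2)}+\frac1{(j+1)^2}\,.
\end{equation}
In $\mathsf M$ we route $p$ symmetrically. The average of $1/(D_{q+p/2}D_{q-p/2})$ is
$D_q^{-2}-\frac14p^2(D_q^{-3}+D_q^{-4})+\dots$. Together with
$\int_l[D_l^2(q-l)^2]^{-1}=\ln(D_q)/q^2$ this gives
\begin{equation}
 \mathsf M'=-\frac12\Big(\frac14+\frac19\Big)=-\frac{13}{72}\,.
\end{equation}
For $\mathsf S$ we work in $d=4-2\eta$ dimensions, where $\Box_q(1/q^2)=4\eta/q^4$. The standard
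formula for the two-loop vacuum integral with one massless line gives the unsubtracted slope
\begin{equation}
 \frac{2\eta}{d}\int_q\frac{B_{SS}}{q^4}
 =-\frac{e^{2\eta(\gamma_E-L)}\,\Gamma(1+\eta)^2}{2\eta(2-\eta)(1-\eta)(1+2\eta)}
 =-\frac1{4\eta}+\frac18+\frac L2+\ord(\eta)\,.
\end{equation}
The subdivergences do not depend on $p$, so $\mathsf S'=\frac18+\frac L2$. Inserting these slopes
into \cref{eq:Pih}, with $a^2/m^2=2gx$, gives \cref{eq:Z}.

\section{Two-loop on-shell integrals}
\label{app:OS}

We keep the notation of \cref{app:Z} and set $p^2=-1$. We denote by $b(X,Y)$ the one-loop bubble
with squared masses $X$ and $Y$ at this momentum.

\paragraph{Tadpoles and chain.}
The insertions on the $S$ and $h$ lines are $\frac\rho2A-a^2B_{hS}(q^2)$ and, after subtraction
of $\Pi_h$, $-\frac N2a^2[B_{SS}(q^2)+L]$. The subtracted Goldstone insertion vanishes. From
\cref{eq:Iexp},
\begin{equation}
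 \int_q\frac{B_{hS}}{D_q^2}=\frac12(L-1)^2\,,\qquad \int_q\frac{B_{SS}+L}{q^4}=-R\,.
\end{equation}
With $\int_qD_q^{-2}=-L$, these give the first two rows of \cref{tab:pole}. The chain is
$ga^2b(0,1)^2$.

\paragraph{Bubble with an insertion on the $S$ line.}
We split the insertion into its on-shell value $\delta_1$ and a remainder. The first part combines
with the iteration of the pole condition into a derivative of the on-shell bubble,
$-a^2\delta_1\,d(2-L)/dm^2=a^2\delta_1$. For the remainder we use \cref{eq:bubbles} and
$b(0,1)-b(0,\sigma)=\ln\sigma-(\sigma-1)\ln(1-1/\sigma)$. It contributes
\begin{equation}
 a^4\int_1^\infty\frac{d\sigma}{\sigma}\,\frac{b(0,1)-b(0,\sigma)}{\sigma-1}=2\zeta_2a^4\,.
\end{equation}

\paragraph{Bubble with an $hS$ loop at one vertex.}
The contribution is $2ga^2\int_qB_{hS}/[D_q(q+p)^2]$. At $p=0$ the integral equals
$I(0,0,1)-I(0,1,1)=\frac52-\zeta_2-2L+\frac12L^2$, by Eqs.~(5.10) and (5.11) of Ref.~\cite{MR}.
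The angular average of $1/(q+p)^2$ is $1/\max(q^2,p^2)$. Continuing to $p^2=-1$ therefore adds
\begin{equation}
 \int_0^1dt\,B_{hS}(-t)=3-\zeta_2-L\,.
\end{equation}

\paragraph{Diagrams with an $SS$ subloop.}
We substitute $\sigma=(1+w)^2/w$ with $0<w<1$, so that
$\beta\,|d\sigma|/\sigma=(1-w)^2dw/[w(1+w)^2]$. The bubble becomes
\begin{equation}
 b(\sigma,1)=1-L-\ln\sigma-F\,,\qquad F=\Big(w+\frac1w\Big)\ln(1+w)-w\ln w-1\,.
\end{equation}
The bubble with an insertion on the $h$ line is $-\frac N2a^4$ times
\begin{align}
 \int_q\frac{B_{SS}+L}{q^4D_{q+p}}&=-\int_4^\infty\frac{\beta\,d\sigma}{\sigma^2}(1+\ln\sigma+F)
 \nonumber\\
 &=-\int_0^1dw\,\frac{(1-w)^2}{(1+w)^2}\Big[\frac{\ln(1+w)}{w}-\frac{\ln w}{1+w}\Big]=1-\zeta_2\,.
\end{align}
The bubble with an $SS$ loop at one vertex is $\rho a^2\int_qB_{SS}/(q^2D_{q+p})$. We add and
subtract the same integral with $D_{q+p}$ replaced by $q^2+\delta$. For small $\delta$ the latter
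equals $-R+L(\lnb\delta-1)$, by \cref{eq:Iexp}. The difference is ultraviolet finite, and the
limit $\delta\to0$ gives
\begin{equation}
 \int_q\frac{B_{SS}}{q^2D_{q+p}}=-\frac32-3L+\frac{L^2}{2}
 +\int_0^1dw\Big[\frac1w-\frac4{(1+w)^2}\Big]F
 =\frac{11}{2}-4\zeta_2-3L+\frac{L^2}{2}\,.
\end{equation}
Here $\int_0^1F\,dw/w=1$ and $\int_0^1F\,dw/(1+w)^2=\zeta_2-\frac32$.

\paragraph{Sunrise and crossed diagrams.}
The remaining integrals are standard on-shell values~\cite{Broadhurst,GBGS,MartinInt}. In the
notation of Ref.~\cite{MartinInt},
\begin{gather}
 S(1,1,1)=-\tfrac{35}{8}+\tfrac{11}{2}L-\tfrac32L^2\,,\qquad
 S(0,0,1)=-\tfrac38-2\zeta_2+\tfrac32L-\tfrac12L^2\,,\nonumber\\
 M(0,1,1,0,1)=\int_q\int_l\frac1{q^2\,l^2\,D_{q+p}D_{l+p}D_{q+l+p}}=\pi^2\ln2-\tfrac32\zeta_3\,.
\end{gather}
They enter $\delta_2$ with the coefficients $-\tau/6$, $-2g^2$ and $-a^4$, respectively.

\end{document}
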